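\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\WLUC}{\mathrm{WLUC}}
\newcommand{\LMC}{\mathrm{LMC}}

\title{Invariant Measures on Stone--\v Cech Compactifications of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that a group with a complete left-invariant metric has a left-invariant mean on the bounded
continuous functions if and only if it carries Radon probability measures that are almost invariant in total
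variation. The existence of such a mean is shown to pass to all closed subgroups of a completely metrizable
group. It need not pass to closed subgroups of separable metrizable groups, nor to extensions. Topological
groups are constructed on which Mitchell's spaces $\WLUC$ and $\LMC$ differ.
\end{abstract}

\section{Introduction}\label{sec:intro}

A topological group $G$ acts by left translations on its Stone--\v Cech compactification $\beta G$. The
invariant Radon probability measures of this action are the left-invariant means on the space $C_b(G)$ of
bounded continuous functions. Groups with such a mean were introduced by Bogolyubov in 1939; following
Grigorchuk and de la Harpe \cite{GH}, who describe the history of the notion, we call them \emph{B-amenable}.
For locally compact groups, B-amenability is the usual amenability. In that class it passes to closed subgroups
and is equivalent to Reiter's condition, that is, to the existence of probability measures on $G$ itself that
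are almost invariant in norm (see \cite{Greenleaf}). For general groups, Rickert \cite{Rickert} proved in 1967
that a closed subgroup $H$ inherits B-amenability if $H\backslash G$ is paracompact and the map
$G\to H\backslash G$ is locally trivial. This is still the result given in \cite[Proposition~4.5]{GH}, although
local triviality fails even for the subgroup $\{\pm1\}^\omega$ of the torus $\mathbb T^\omega$. To our
knowledge, the following questions have remained unanswered.

\begin{problem}\label{q:closed}
Is every closed subgroup of a B-amenable group B-amenable? Is this so for Polish groups?
\end{problem}

\begin{problem}\label{q:reiter}
Does a B-amenable group satisfy Reiter's condition?
\end{problem}

We solve Problem~\ref{q:closed}: the answer is positive for all completely metrizable groups
(Theorem~\ref{t:closed}) and negative for separable metrizable groups (Example~\ref{e:closed}). The same
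example answers Problem~\ref{q:reiter} negatively, but the answer is positive for every group with a complete
left-invariant metric and for every $\sigma$-compact group (Theorem~\ref{t:reiter}). We also answer a question
on function spaces which goes back to Mitchell \cite{Mitchell} (Theorem~\ref{t:mitchell}).

More is known about \emph{amenability}, which requires an invariant mean only on the functions that are
uniformly continuous for the right uniformity. The unitary group of $\ell^2$ with the strong topology is
amenable, contains a discrete non-Abelian free subgroup, and is not B-amenable (see \cite{Harpe,GH}). Thus the
analogue of Theorem~\ref{t:closed} for amenability is false. Schneider and Thom \cite{ST} characterized
amenability by almost invariant finitely supported measures, and Pachl \cite{Pachl} extended this approach and
characterized B-amenability by an approximate fixed point property. In these results almost invariance is
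tested on equicontinuous families of functions, and not in the total variation norm.

Means on the bounded Borel functions that are invariant under a dense subgroup were constructed for path and
loop groups by Malliavin and Malliavin \cite{MM}. Pestov and Schneider \cite{PS} studied such means in general
and gave criteria of Reiter and F\o lner type for their existence. We know of no earlier result that derives an
invariant mean on Borel functions from one on continuous functions without local compactness.

\subsection{Notation and Terminology}

Spaces are nonempty and Tychonoff, and functions are real-valued. We write
$\coz f=\{x: f(x)\ne0\}$, and $B(x,r)$ is the open ball in a metric space. Partitions of unity are continuous
and locally finite.

\subsubsection{Measures and means}

The set of Radon probability measures on $X$ is denoted by $P(X)$, and $P_c(X)$ consists of those with compact
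support. The image of a measure $\mu$ under a homeomorphism $s$ is $s\mu$. The norm of a signed measure is its
total variation. A \emph{mean} on a linear space of bounded functions containing the constants is a positive
linear functional $m$ with $m(1)=1$.

For an action of an abstract group $\Gamma$ by homeomorphisms of $X$, consider three conditions:
\begin{itemize}
\item[(C)] there is a $\Gamma$-invariant mean on $C_b(X)$;
\item[(B)] there is a $\Gamma$-invariant mean on the bounded Borel functions on $X$;
\item[(R)] for every finite $S\subset\Gamma$ and every $\ep>0$, there is a $\mu\in P_c(X)$ with
$\sum_{s\in S}\|s\mu-\mu\|<\ep$.
\end{itemize}
A weak$^*$ cluster point of the measures in (R) is an invariant mean, so
(R)$\Rightarrow$(B)$\Rightarrow$(C).

\subsubsection{Groups}

For a function $f$ on a topological group $G$, we put $L_gf(x)=f(gx)$. Subgroups of $G$ act on $G$ by left
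translations. Thus $G$ is B-amenable when its action on itself satisfies (C), and \emph{Reiter's condition} is
(R) for this action.

We call $G$ a \emph{cli group} if its topology is given by a complete left-invariant metric; separability is
not assumed. Banach--Lie groups, metrizable locally compact groups, and completely metrizable groups with a
bi-invariant compatible metric are cli.

\subsection{Main Results}

The statements of this subsection are proved in Section~\ref{sec:main}.

\begin{theorem}\label{t:action}
Let a group $\Gamma$ act on a space $X$ by homeomorphisms. Suppose that
\begin{itemize}
\item[\rm(a)] $X$ is a complete metric space and $\Gamma$ acts by isometries, or
\item[\rm(b)] $X$ is $\sigma$-compact.
\end{itemize}
Then conditions {\rm(C)}, {\rm(B)}, and {\rm(R)} are equivalent.
\end{theorem}

\begin{theorem}\label{t:reiter}
For a cli or $\sigma$-compact group $G$, the following are equivalent:
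\begin{enumerate}
\item $G$ is B-amenable;
\item there is a left-invariant finitely additive probability measure on the Borel subsets of $G$;
\item $G$ satisfies Reiter's condition.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:closed}
Every closed subgroup of a completely metrizable B-amenable group is B-amenable.
\end{theorem}

Theorem~\ref{t:action} also applies to the action of a dense subgroup on a cli group, and so characterizes the
property studied in \cite{PS} for such groups. Theorem~\ref{t:reiter} has the following consequences.

\begin{cor}\label{c:countable}
A countable topological group is B-amenable if and only if it is amenable as a discrete group.
\end{cor}

\begin{cor}\label{c:properties}
Let $G$ be a B-amenable group that is cli or $\sigma$-compact. Then
\begin{enumerate}
\item there is a two-sided invariant mean on the bounded Borel functions on $G$;
\item $G\times H$ is B-amenable for every B-amenable group $H$;
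\item every homomorphism from a countable discrete group with Kazhdan's property {\rm(T)} to $G$ has
relatively compact image.
\end{enumerate}
\end{cor}

Unlike Theorem~\ref{t:closed}, Theorem~\ref{t:reiter} does not cover all Polish groups. We have not been able
to decide the remaining case.

\begin{problem}
Does every B-amenable Polish group satisfy Reiter's condition? Is every such group cli?
\end{problem}

\subsection{Examples Concerning Closed Subgroups and Extensions}

Both examples below are constructed in Section~\ref{sec:examples}. The first shows that completeness cannot be
omitted from Theorems~\ref{t:action}--\ref{t:closed}.

\begin{example}\label{e:closed}
There is a separable metrizable B-amenable group which has a closed subgroup that is not B-amenable, and which
does not satisfy Reiter's condition.
\end{example}

\begin{example}\label{e:extension}
There is a Polish cli group $G=E\rtimes K$, where $E$ is a Hilbert space and $K$ is a compact group, that is
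not B-amenable.
\end{example}

Abelian groups and compact groups are B-amenable. Hence B-amenability is not preserved by extensions, contrary
to the statement of \cite[Proposition~4.3(3)]{GH}. The usual argument breaks down because, for $f\in C_b(G)$
and a mean $m$ on $C_b(E)$, the function $g\mapsto m(L_gf|_E)$ need not be continuous.

\subsection{Mitchell's Spaces of Functions}

In his study of fixed point properties of semigroups, Mitchell \cite{Mitchell} considered three subspaces
$\LUC(G)\subset\WLUC(G)\subset\LMC(G)$ of $C_b(G)=C(\beta G)$. A function $f$ belongs to $\LUC(G)$ if
$g\mapsto L_gf$ is norm continuous. It belongs to $\WLUC(G)$ if $g\mapsto\mu(L_gf)$ is continuous for every
$\mu\in P(\beta G)$, and to $\LMC(G)$ if this holds for the Dirac measures on $\beta G$.

The three spaces coincide for locally compact groups \cite{Mitchell}, and Milnes and Pym \cite{MP} showed that
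$\LUC(\mathbb Q)\ne\LMC(\mathbb Q)$. By dominated convergence, $\WLUC(G)=\LMC(G)$ for every first countable
$G$. The question of whether this equality always holds goes back to \cite{Mitchell} (see also
\cite[Section~4.5]{BJM}). We know of no earlier counterexample, even among semitopological semigroups.

\begin{theorem}[Section~\ref{sec:mitchell}]\label{t:mitchell}
\leavevmode
\begin{enumerate}
\item There is a countable Abelian topological group $G$ with $\WLUC(G)\ne\LMC(G)$.
\item There is a topological group $G$ such that $\WLUC(G)$ has a left-invariant mean and $\LMC(G)$ has none.
\end{enumerate}
\end{theorem}

\section{Almost Invariant Measures on Compact Sets}\label{sec:compact}

In this section and the next, $\Gamma$ acts on $X$ by homeomorphisms and is generated by a finite symmetric
set $S$ containing the identity. The word length of $\gamma\in\Gamma$ is $|\gamma|$, so that
$S^k=\{\gamma:|\gamma|\le k\}$.

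A \emph{flow} is a family $\ph=(\ph_s)_{s\in S}$ of continuous functions $X\to[-1,1]$. For a flow $\ph$ and a
set $A\subset X$, put
\[
\partial\ph(x)=\sum_{s\in S}\bigl(\ph_s(sx)-\ph_s(x)\bigr),
\qquad
h(A)=\sup_\ph\,\inf_{x\in A}\partial\ph(x).
\]
We have $h(\varnothing)=+\infty$ and $0\le h(A)\le2|S|$ for $A\neq\varnothing$. If $A\subset A'$, then
$h(A)\ge h(A')$. The sums $\partial\ph$ are those of Dixmier's criterion for invariant means \cite{Dixmier};
for discrete spaces, compare the Ponzi schemes of \cite{BW}.

\begin{proposition}\label{p:compact}
Let $K\subset X$ be a nonempty compact set.
\begin{enumerate}
\item If $h(K)>t$, then $h(U)\ge t$ for some open $U\supset K$.
\item There is a $\mu\in P(K)$ with $\sum_{s\in S}\|s\mu-\mu\|\le h(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a flow $\ph$ with $\partial\ph>t$ on $K$, and let $U=\{x:\partial\ph(x)>t\}$.

(2) The convex set $D\subset C(K)$ of all restrictions $\partial\ph|_K$ is disjoint from the open convex set
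$W=\{f\in C(K):\min f>h(K)\}$. By the Hahn--Banach theorem, there is a nonzero signed Radon measure $\mu$ on
$K$ with $\sup_D\mu\le\inf_W\mu$. The set $W$ is stable under adding nonnegative functions, and $\mu$ is
bounded below on it. Hence $\mu\ge0$, and we may assume that $\mu\in P(K)$. Then $\inf_W\mu=h(K)$, so that
\[
\sum_{s\in S}\int\ph_s\,d(s\mu-\mu)=\int\partial\ph\,d\mu\le h(K)
\]
for every flow $\ph$. Each continuous function $K\cup sK\to[-1,1]$ extends to a continuous function
$X\to[-1,1]$. The supremum of the left-hand side over all flows is therefore $\sum_s\|s\mu-\mu\|$.
\end{proof}

\section{Slowly Varying Partitions of Unity}\label{sec:slow}

A family $(\chi_i)$ of functions on $X$ is \emph{$\delta$-slow} if
\[
\sum_i|\chi_i(sx)-\chi_i(x)|\le\delta\qquad\text{for all }x\in X,\ s\in S.
\]
Partitions of unity with this property are familiar from coarse geometry (see \cite{DG}). We use them to glue
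flows.

\begin{proposition}\label{p:glue}
If $(\chi_i)$ is a $\delta$-slow partition of unity on $X$ and $A\subset X$, then
\[
h(A)\ge\inf_i h(A\cap\coz\chi_i)-|S|\delta.
\]
\end{proposition}

\begin{proof}
Let $t$ be a real number less than the infimum. For each $i$, choose a flow $\ph^i$ with $\partial\ph^i\ge t$
on $A\cap\coz\chi_i$. The functions $\ph_s=\sum_i\chi_i\ph^i_s$ form a flow, and
\[
\partial\ph(x)=\sum_i\chi_i(x)\,\partial\ph^i(x)
+\sum_{s\in S}\sum_i\bigl(\chi_i(sx)-\chi_i(x)\bigr)\ph_s^i(sx).
\]
For $x\in A$, the first term is at least $t$ and the second is at least $-|S|\delta$.
\end{proof}

\begin{lemma}\label{l:slow}
Let $k_n$, $n\in\N$, be positive integers with $\sum_n1/k_n\le\delta/2$, and let $v_n\colon X\to[0,1]$ be
continuous. Let $O$ be the union of the interiors of the sets $v_n^{-1}(1)$. Then there is a $\delta$-slow
sequence of continuous functions $\psi_n\colon X\to[0,1]$ such that $\coz\psi_n\subset S^{k_n}\coz v_n$ and
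$(\psi_n|_O)_n$ is a partition of unity on $O$.
\end{lemma}

\begin{proof}
Put
\[
w_n(x)=\max_{\gamma\in\Gamma}\Bigl(1-\frac{|\gamma|}{k_n}\Bigr)^{+}v_n(\gamma^{-1}x),
\qquad
\psi_n=w_n\prod_{i<n}(1-w_i).
\]
Only elements of $S^{k_n}$ contribute to the maximum. Hence $w_n$ is continuous, $v_n\le w_n\le1$, and
$\coz\psi_n\subset\coz w_n\subset S^{k_n}\coz v_n$. On the interior of $v_n^{-1}(1)$ we have $w_n=1$. There
$\psi_m=0$ for $m>n$, and $\sum_{m\le n}\psi_m=1-\prod_{i\le n}(1-w_i)=1$. So we obtain a partition of unity
on $O$.

Substituting $s\gamma$ for $\gamma$ in the formula for $w_n(sx)$ gives
\begin{equation}\label{eq:w}
|w_n(sx)-w_n(x)|\le1/k_n\qquad(s\in S).
\end{equation}
For $N\in\N$, consider the map
$(t_n)_{n\le N}\mapsto\bigl(t_n\prod_{i<n}(1-t_i)\bigr)_{n\le N}$ on $[0,1]^N$. Changing one variable $t_m$ by
$\tau$ changes the $m$th coordinate of the image by at most $|\tau|$. It changes the later coordinates by at
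most $|\tau|$ in total, because $\sum_{n>m}t_n\prod_{m<i<n}(1-t_i)\le1$. Thus the map is $2$-Lipschitz for the
$\ell^1$-norm. By \eqref{eq:w}, $\sum_n|\psi_n(sx)-\psi_n(x)|\le2\sum_n1/k_n\le\delta$.
\end{proof}

\begin{proposition}\label{p:isometric}
Suppose that $\Gamma$ acts by isometries on a metric space $(X,d)$, and let $r,\delta>0$. Then $X$ has a
$\delta$-slow partition of unity in which every cozero set is covered by finitely many balls of radius $r$.
\end{proposition}

\begin{proof}
The formula $\rho(x,y)=\inf_\gamma d(x,\gamma y)$ defines a continuous pseudometric that vanishes on pairs of
points from one orbit. The open $\rho$-ball of radius $r/2$ about $p$ is
$O_p=\bigcup_\gamma B(\gamma p,r/2)$. The metric quotient of $(X,\rho)$ is paracompact. Hence there are a
partition of unity $(\theta_j)_{j\in J}$ on $X$ and points $p_j$ such that each $\theta_j$ is
$\Gamma$-invariant and the sets $F_j=\overline{\coz\theta_j}$ form a locally finite family with
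$F_j\subset O_{p_j}$.

Write $\Gamma=\{\gamma_n:n\in\N\}$, and fix integers $k_n$ as in Lemma~\ref{l:slow}. Choose continuous
functions $v_{j,n}\colon X\to[0,1]$ equal to $1$ on $B(\gamma_np_j,r/2)$ and to $0$ outside
$B(\gamma_np_j,r)$. For each $j$, the lemma gives a $\delta$-slow sequence $(\psi_{j,n})_n$ which is a
partition of unity on $O_{p_j}$. Put $\chi_{j,n}=\theta_j\psi_{j,n}$. Then
\[
\coz\chi_{j,n}\subset\bigcup_{\gamma\in S^{k_n}}B(\gamma\gamma_np_j,r).
\]
A point $x$ has a neighborhood that meets only those $F_j$ which contain $x$. There are finitely many such
$j$, and $x\in O_{p_j}$ for each of them. So the family $(\chi_{j,n})$ is locally finite, and its sum is $1$.
Finally, the invariance of $\theta_j$ gives
\[
\sum_{j,n}|\chi_{j,n}(sx)-\chi_{j,n}(x)|
=\sum_j\theta_j(x)\sum_n|\psi_{j,n}(sx)-\psi_{j,n}(x)|\le\delta.
\qedhere
\]
\end{proof}

\section{Measures on Cosets}\label{sec:cosets}

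Let $(X,d)$ be a complete metric space, and let $BL(X)$ be the Banach space of bounded Lipschitz functions with
the norm $\max(\|f\|_\infty,\operatorname{Lip}f)$. We regard $P(X)$ as a subset of the dual space $BL(X)^*$.
It is complete for the dual norm, and its norm convergent sequences are exactly its weakly convergent ones.
For separable $X$, see \cite[Theorem~11.3.3 and Corollary~11.5.5]{Dudley}. The general case follows because
countably many Radon measures are concentrated on one closed separable subspace, and functions extend from a
subspace with the same $BL$-norm. By tightness, the finitely supported measures are dense in $P(X)$ for the
dual norm.

We also use Michael's theorem \cite[Theorem~$3.2''$]{Michael}: a lower semicontinuous map from a paracompact
space to the nonempty closed convex subsets of a Banach space has a continuous selection. The following
application of it is of a known type (cf.\ \cite{BK}).

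\begin{lemma}\label{l:selection}
Let $\pi$ be a continuous open map of a complete metric space $X$ onto a metrizable space $Y$. Then there is a
weakly continuous map $y\mapsto\nu_y$ from $Y$ to $P(X)$ with $\nu_y(\pi^{-1}(y))=1$ for all $y$.
\end{lemma}

\begin{proof}
The set $\Phi(y)=P(\pi^{-1}(y))\subset BL(X)^*$ is nonempty, convex, and complete, hence closed. Let
$\mu\in\Phi(y)$ and $\ep>0$. Choose a measure $\sum_{i=1}^n\lambda_i\delta_{z_i}\in\Phi(y)$, with all
$z_i\in\pi^{-1}(y)$, at distance less than $\ep$ from $\mu$. The set $V=\bigcap_i\pi(B(z_i,\ep))$ is a
neighborhood of $y$. For $y'\in V$, pick $z_i'\in B(z_i,\ep)\cap\pi^{-1}(y')$. Then
$\sum_i\lambda_i\delta_{z_i'}\in\Phi(y')$ is at distance less than $2\ep$ from $\mu$. Thus $\Phi$ is lower
semicontinuous, and Michael's theorem applies.
\end{proof}

In the next proposition, the measures $\nu_y$ replace the local sections of Rickert's proof
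(see \cite[Proposition~4.5]{GH}).

\begin{proposition}\label{p:operator}
Let $H$ be a closed subgroup of a completely metrizable group $G$. There is a positive linear operator
$T\colon C_b(H)\to C_b(G)$ such that $T1=1$ and $TL_g=L_gT$ for all $g\in H$.
\end{proposition}

\begin{proof}
The quotient map $G\to H\backslash G$ is open. The space $H\backslash G$ is metrized by
$\inf_{g\in H}d_L(gx,y)$, where $d_L$ is a compatible left-invariant metric on $G$. Apply
Lemma~\ref{l:selection}, using any compatible complete metric on $G$, and put
\[
Tf(x)=\int_{Hx}f(xz^{-1})\,d\nu_{Hx}(z).
\]
This is well defined, since $xz^{-1}\in H$ for $z\in Hx$. The operator is linear and positive, and $T1=1$. If
$g\in H$, then $Hgx=Hx$, whence $Tf(gx)=T(L_gf)(x)$.

To see that $Tf$ is continuous, extend $f$ to $\tilde f\in C_b(G)$ and let $x_n\to x$. The measures
$\nu_{Hx_n}$ converge weakly to $\nu_{Hx}$. These measures and the points $x_n,x$ are carried by one closed
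separable subspace. So $\delta_{x_n}\otimes\nu_{Hx_n}$ converges weakly to $\delta_x\otimes\nu_{Hx}$
\cite[Theorem~2.8]{Billingsley}. Integrating the bounded continuous function
$(u,z)\mapsto\tilde f(uz^{-1})$, we get $Tf(x_n)\to Tf(x)$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $F$ be the free group on $a$ and $b$. It is residually finite, so for each $n\ge1$ there is a homomorphism
$q_n$ of $F$ onto a finite group $Q_n$ that is injective on the words of length at most $4^n$. Put
$K=\prod_nQ_n$. The homomorphism $q=(q_n)_n\colon F\to K$ is injective.

\begin{proof}[Construction of Example~\ref{e:closed}]
Let $\lambda\colon K^\omega\to K$ be the limit along a fixed nonprincipal ultrafilter on $\omega$. It is a
homomorphism. Consider the subgroup $G=\lambda^{-1}(q(F))$ of the compact metrizable group $K^\omega$.

Under the identification $K^\omega=\prod_nQ_n^\omega$, the kernel of $\lambda$ is $\prod_nN_n$, where $N_n$ is
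the kernel of the ultrafilter limit $Q_n^\omega\to Q_n$. We use the classical argument for the
nonmeasurability of ultrafilters. The subgroup $N_n$ has finite index, so its outer Haar measure is positive.
It is invariant under changes of finitely many coordinates, so its outer measure is $1$ by the zero--one law.
A product of sets of outer measure $1$ has outer measure $1$ \cite[254L]{Fremlin}. Hence $G$ has outer measure
$1$ for the Haar measure $\eta$ of $K^\omega$. The formula $B\cap G\mapsto\eta(B)$, for Borel
$B\subset K^\omega$, therefore defines a left-invariant Borel probability measure on $G$. In particular, $G$
is B-amenable.

The constant sequences in $G$ form a closed subgroup $H$ that is algebraically isomorphic to $F$. By
Corollary~\ref{c:countable}, $H$ is not B-amenable.

Let $\mu\in P_c(G)$ have support $L$. The set $Y=HL$ is $\sigma$-compact. The fibers of the continuous map
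$Y\to K^\omega$, $(x_i)_i\mapsto(x_0^{-1}x_i)_i$, are exactly the $H$-orbits, and they are countable. By the
Lusin--Novikov theorem \cite[18.10]{Kechris}, some Borel subset of $Y$ meets each fiber in one point. This gives
a Borel $H$-equivariant map $Y\to H$. The image $\mu'$ of $\mu$ satisfies $\|s\mu'-\mu'\|\le\|s\mu-\mu\|$ for
$s\in H$. So Reiter's condition for $G$ would imply that the discrete group $F$ is amenable, which is false.
\end{proof}

The second construction superposes rescaled finite quotients of the Magnus embedding \cite{Magnus}.

\begin{proof}[Construction of Example~\ref{e:extension}]
Let $E$ be the Hilbert sum of the real spaces $E_n=\ell^2(Q_n\times\{a,b\})$, with basis vectors
$e_{(x,t)}$. The group $Q_n$ acts on $E_n$ by $y\,e_{(x,t)}=e_{(yx,t)}$. This defines a continuous orthogonal
action of $K$ on $E$. Let $G=E\rtimes K$, with multiplication $(v,k)(v',k')=(v+kv',kk')$. If $d_K$ is a
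compatible left-invariant metric on $K$, then $\|v-v'\|+d_K(k,k')$ is a complete left-invariant metric on $G$.

Define a homomorphism $w\mapsto(c(w),q(w))$ from $F$ to $G$ by
\[
c(t)=\bigl(2^{-n}e_{(1,t)}\bigr)_{n\ge1}\qquad(t\in\{a,b\}).
\]
Let $w=t_1\cdots t_l$ be a nonempty reduced word, and put $w_i=t_1\cdots t_i$. Choose $n\ge1$ with
$4^{n-1}\le l\le4^n$. The $E_n$-component of $c(w)$ is a sum of $l$ terms. For $t\in\{a,b\}$, the $i$th term is
\[
2^{-n}e_{(q_n(w_{i-1}),t)}\quad\text{if }t_i=t,
\qquad
-2^{-n}e_{(q_n(w_i),t)}\quad\text{if }t_i=t^{-1}.
\]
The corresponding pairs $(w_{i-1},t)$ and $(w_i,t)$ are the edges of the geodesic from $1$ to $w$ in the Cayley
tree of $F$, so they are distinct. By the choice of $q_n$, the $l$ basis vectors are distinct as well. Hence
$\|c(w)\|\ge2^{-n}\sqrt l\ge1/2$.

Thus $G$ contains a discrete, and therefore closed, copy of $F$. By Theorem~\ref{t:closed}, $G$ is not
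B-amenable. (For a discrete subgroup, Rickert's theorem also suffices.)
\end{proof}

\section{The Spaces WLUC and LMC}\label{sec:mitchell}

\begin{proof}[Proof of Theorem~\ref{t:mitchell}]
(1) Let $\Z^\#$ be the group of integers with the weakest topology that makes all its characters continuous.
It is infinite and precompact, hence not discrete. Put $G=\Z^\#\times\Z$, where the second factor is discrete.
Fix a complex number $\zeta$ of modulus $1$ that is not a root of unity, and let
$f(m,n)=\operatorname{Re}\zeta^{mn}$. Then $f\in C_b(G)$.

Let $p\in\beta G$. Choose a net $(m_i,n_i)$ converging to $p$ along which $\zeta^{n_i}$, $\zeta^{m_i}$, and
$\zeta^{m_in_i}$ have limits $z_1$, $z_2$, and $z_3$. Then
\[
\delta_p(L_{(m,n)}f)=\operatorname{Re}\bigl((\zeta^nz_1)^m\,z_2^n\,z_3\bigr).
\]
For each $n$, this is a continuous function of $m\in\Z^\#$. So $f\in\LMC(G)$.

Let $\mu\in P(\beta G)$ be a cluster point of the sequence $\frac1N\sum_{k=1}^N\delta_{(0,k)}$. Then
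\[
\mu(L_{(m,0)}f)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\operatorname{Re}\zeta^{mk},
\]
which equals $1$ for $m=0$ and $0$ otherwise. So $f\notin\WLUC(G)$.

(2) Let $C$ be the compact group $(\Z/2\Z)^\omega$, and let $G$ be the group of all homeomorphisms of $C$. Give
$G$ the group topology in which the pointwise stabilizers of finite sets form a base at the identity. For every
$x\in C$, the map $g\mapsto gx$ is locally constant.

For $n\in\N$ and a finite subgroup $A\subset C$, let $D_{n,A}$ consist of the homeomorphisms that agree on each
cylinder of length $n$ with the translation by some element of $A$. Translations permute these cylinders, so
$D_{n,A}$ is a finite group. The directed union $D$ of these groups is locally finite, hence amenable as a
discrete group.

The subgroup $D$ is dense in $G$. Indeed, let $g\in G$, and let $x_1,\dots,x_k\in C$ be distinct. Choose $n$ so
that the points $x_i$ lie in distinct cylinders of length $n$, and so do the points $gx_i$. Translate the
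cylinder containing $x_i$ by $gx_i-x_i$, and match the remaining cylinders by arbitrary suitable translations.
The resulting element of $D$ agrees with $g$ at every $x_i$.

Restricting functions to $D$ and applying an invariant mean of the discrete group $D$, we obtain a
$D$-invariant mean $m$ on $C_b(G)$. If $f\in\WLUC(G)$, then $g\mapsto m(L_gf)$ is continuous on $G$ and
constant on $D$. So $m$ is left-invariant on $\WLUC(G)$.

For $u\in C(C)$, put $f_u(g)=u(g0)$. Then $L_gf_u=f_{u\circ g}$. Let $p\mapsto x_p$ be the continuous
extension to $\beta G$ of the map $g\mapsto g0$. We have $\delta_p(L_gf_u)=u(gx_p)$, which is continuous in $g$.
So $f_u\in\LMC(G)$. If $M$ were a left-invariant mean on $\LMC(G)$, then $u\mapsto M(f_u)$ would be a
probability measure on $C$ invariant under all homeomorphisms. All nonempty proper clopen sets would have the
same measure. This is impossible, since $C$ splits into two such sets and also into three.
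\end{proof}

\section{Main Results}\label{sec:main}

We first prove a quantitative form of Theorem~\ref{t:action}. The passage to a compact set in case (a) is
modeled on the usual proof of Choquet's capacitability theorem.

\begin{theorem}\label{t:formula}
In the setting of Section~\ref{sec:compact}, suppose that condition {\rm(a)} or {\rm(b)} of
Theorem~\ref{t:action} holds. Then
\[
h(X)=\inf_{\mu\in P_c(X)}\ \sum_{s\in S}\|s\mu-\mu\|.
\]
\end{theorem}

\begin{proof}
For a flow $\ph$ and $\mu\in P_c(X)$, we have
$\inf_X\partial\ph\le\int\partial\ph\,d\mu\le\sum_s\|s\mu-\mu\|$. This gives the inequality $\le$. For the
converse, fix $t>h(X)$. By Proposition~\ref{p:compact}(2), it suffices to find a nonempty compact set $K$ with
$h(K)\le t$.

\emph{Case} (a). We construct sets $X=A_0\supset A_1\supset\cdots$ such that $h(A_n)<t$ and, for $n\ge1$, the
set $A_n$ is covered by finitely many balls of radius $1/n$. Given $A_{n-1}$, choose $\delta>0$ with
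$h(A_{n-1})+|S|\delta<t$. Let $(\chi_i)$ be the partition of unity from Proposition~\ref{p:isometric} for this
$\delta$ and $r=1/n$. By Proposition~\ref{p:glue}, $h(A_{n-1}\cap\coz\chi_i)<t$ for some $i$. Let $A_n$ be this
intersection. It is nonempty, because $h(\varnothing)=+\infty$.

The set $K=\bigcap_n\overline{A_n}$ is closed and totally bounded, hence compact. Every sequence $(x_n)$ with
$x_n\in A_n$ is totally bounded, so it has a cluster point, and this point lies in $K$. Consequently, $K$ is
nonempty and every open set $U\supset K$ contains some $A_n$. For such a $U$ we get $h(U)\le h(A_n)<t$.
Proposition~\ref{p:compact}(1) now gives $h(K)\le t$.

\emph{Case} (b). Let $X=\bigcup_nK_n$, where the $K_n$ are nonempty and compact. Suppose that $h(K)>t$ for all
nonempty compact $K$. Choose $\delta>0$ with $h(X)+|S|\delta<t$, and integers $k_n$ as in Lemma~\ref{l:slow}.
The sets $S^{k_n}K_n$ are compact, so they have open neighborhoods $U_n$ with $h(U_n)\ge t$. The open set
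$\bigcap_{\gamma\in S^{k_n}}\gamma^{-1}U_n$ contains $K_n$. Let $v_n\colon X\to[0,1]$ be a continuous function
that vanishes outside this set and equals $1$ on a neighborhood of $K_n$. Lemma~\ref{l:slow} gives a
$\delta$-slow partition of unity $(\psi_n)$ on $X$ with $\coz\psi_n\subset U_n$. By Proposition~\ref{p:glue},
$h(X)\ge t-|S|\delta$. This contradicts the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:action}]
Only (C)$\Rightarrow$(R) needs proof. Let $m$ be an invariant mean on $C_b(X)$, and let $S\subset\Gamma$ be
finite. Enlarge $S$ so that it is symmetric and contains the identity, and replace $\Gamma$ by the subgroup it
generates. Every flow satisfies $\inf_X\partial\ph\le m(\partial\ph)=0$. So $h(X)=0$, and
Theorem~\ref{t:formula} gives (R).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reiter}]
Apply Theorem~\ref{t:action} to the action of $G$ on itself. Means on the bounded Borel functions correspond
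to finitely additive Borel probability measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Let $m$ be a left-invariant mean on $C_b(G)$, and let $T$ be the operator of Proposition~\ref{p:operator} for a
closed subgroup $H$. Then $m\circ T$ is a left-invariant mean on $C_b(H)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:countable}]
A countable group is $\sigma$-compact, and all its subsets are Borel. Apply Theorem~\ref{t:reiter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:properties}]
By Theorem~\ref{t:reiter}, there is a net $(\mu_i)$ in $P_c(G)$ with $\|g\mu_i-\mu_i\|\to0$ for all $g\in G$.

(1) Let $\sigma_i$ be the image of the Radon product $\mu_i\otimes\mu_i$ under $(x,y)\mapsto xy^{-1}$. Left
translation by $g$ and right translation by $g^{-1}$ each change $\sigma_i$ by at most $\|g\mu_i-\mu_i\|$ in
norm. Any weak$^*$ cluster point of $(\sigma_i)$ is the required mean.

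(2) Let $m$ be a left-invariant mean on $C_b(H)$, and let $f\in C_b(G\times H)$. The function
$y\mapsto\int f(x,y)\,d\mu_i(x)$ is continuous, because $\mu_i$ has compact support. Let $M_i(f)$ be the value
of $m$ on this function. Then $M_i$ is an $H$-invariant mean on $C_b(G\times H)$, and translation by $g\in G$
changes it by at most $\|g\mu_i-\mu_i\|$ in norm. Any weak$^*$ cluster point of $(M_i)$ is left-invariant.

(3) The image $\Gamma\subset G$ is countable and has property (T) as a discrete group. Choose a sequence
$(\mu_n)$ in $P_c(G)$ with $\|\gamma\mu_n-\mu_n\|\to0$ for all $\gamma\in\Gamma$. Let $\nu$ be a convex
combination, with positive coefficients, of all the measures $\gamma\mu_n$. It is a quasi-invariant Radon
measure, so $\Gamma$ has a natural unitary representation on $L^2(\nu)$. The unit vectors
$\xi_n=(d\mu_n/d\nu)^{1/2}$ satisfy $\|\gamma\xi_n-\xi_n\|^2\le\|\gamma\mu_n-\mu_n\|$. By property (T), there
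is an invariant unit vector $\xi$. Then $|\xi|^2\nu$ is a $\Gamma$-invariant Radon probability measure. Take a
compact set $L$ to which it gives mass greater than $1/2$. Every $\gamma L$ meets $L$, so $\Gamma$ is contained
in the compact set $LL^{-1}$.
\end{proof}

\end{document}
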